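\documentclass[11pt]{article}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[english]{babel}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\hr}{\hookrightarrow}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{An elementary proof of the entropy estimates\\ for embeddings of Schatten classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hinrichs, Prochno and Vyb\'\i ral determined the order of the entropy numbers of the identity between the Schatten classes $\Sc_p^N$ and $\Sc_q^N$ for all $0<p,q\le\infty$. We give a short proof of their theorem that uses only the singular value decomposition and the comparison of volumes. A single application of the standard volume lemma produces a net for the unit ball of $\Sc_p^N$. All upper bounds and all lower bounds follow from this net, with explicit constants and with no separate treatment of the quasi-Banach range.
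\end{abstract}

\section{Introduction and Main Results}

Schatten classes are the matrix versions of the sequence spaces $\ell_p$, and the size of their unit balls matters both in the local theory of Banach spaces and in the recovery of matrices of low rank. For $0<p\le\infty$, the space $\Sc_p^N$ is $\R^{N\times N}$ with the (quasi-)norm
\[
\|A\|_p=\Big(\sum_{j=1}^N\sigma_j(A)^p\Big)^{1/p},\qquad \|A\|_\infty=\sigma_1(A),
\]
where $\sigma_1(A)\ge\dots\ge\sigma_N(A)$ are the singular values of $A$. Its closed unit ball is $B_p^N$. The entropy number $e_n(\Sc_p^N\hr\Sc_q^N)$ is the infimum of all $\varepsilon>0$ for which $2^{n-1}$ translates of $\varepsilon B_q^N$ suffice to cover $B_p^N$.

The corresponding numbers for $\ell_p^N\hr\ell_q^N$ were found by Sch\"utt \cite{S} in the Banach space case. The extension to all positive exponents is due to Edmunds and Triebel \cite{ET}, Triebel \cite{T}, Gu\'edon and Litvak \cite{GL} and K\"uhn \cite{K}. For matrices, upper bounds with target space $\Sc_2^N$ appear in the work of Pajor \cite{Pa} and, for $p<1$, of Rohde and Tsybakov \cite{RT}. The complete answer was given by Hinrichs, Prochno and Vyb\'\i ral \cite[Theorem 1.1]{HPV}.

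\begin{theo}\label{thm:main}
For all $0<p,q\le\infty$ and $n,N\in\N$,
\[
e_n\big(\Sc_p^N\hr\Sc_q^N\big)\asymp_{p,q}
\begin{cases}
2^{-n/N^2}N^{1/q-1/p}, & q\le p\,;\\
1, & p\le q,\ 1\le n\le N\,;\\
(N/n)^{1/p-1/q}, & p\le q,\ N\le n\le N^2\,;\\
2^{-n/N^2}N^{1/q-1/p}, & p\le q,\ N^2\le n.
\end{cases}
\]
The implied constants depend on $p$ and $q$ alone.
\end{theo}

The proof in \cite{HPV} relies on Saint-Raymond's asymptotics for the volume of $B_p^N$ \cite{SR} and on Szarek's estimates for Grassmann manifolds \cite{Sz}. In the range $N\le n\le N^2$, its upper bound comes from the Gelfand numbers computed in \cite{CK}, Carl's inequality for quasi-Banach spaces \cite{HKV}, duality and interpolation. A second proof of that bound is given in \cite[Section 4]{HPV}. It splits the singular values into dyadic blocks and covers each block to its own accuracy, using nets of Stiefel manifolds derived from Szarek's results. We know of no other proof of the full theorem.

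Our purpose is to show that none of these tools is needed. We derive every case of Theorem \ref{thm:main} from the following statement, whose proof takes less than a page.

\begin{theo}\label{thm:net}
Let $0<p\le q\le\infty$, and let $1\le k\le N$ be integers. Then $B_p^N$ can be covered by at most $(9\eu^{2/p})^{kN}$ translates of $3^{1+1/q}\,k^{1/q-1/p}B_q^N$.
\end{theo}

The idea is to write the best rank $k$ approximation of $A\in B_p^N$ as $UDV^T$, where $D=\diag(j^{-1/p})_{j\le k}$ does not depend on $A$, and $U,V$ are $N\times k$ contractions. Contractions, unlike orthonormal frames, form a convex body. We cover this body once, in the weighted norm $U\mapsto\|UD\|_{op}$. The size of the cover is governed by a determinant, and the inequality $k!\ge(k/\eu)^k$ replaces the dyadic decomposition.

Several ingredients have been used before:

\renewcommand\labelitemi{\tiny$\bullet$}
\begin{itemize}
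\item Low-rank matrices are discretized factor by factor in \cite[Lemma 3.1]{CP} and in \cite[Section 4]{HPV}. The latter is the closest predecessor of our construction, and it also contains our bound for the tail of the singular values.
\item Bounding covering numbers by a determinant is the classical method for diagonal operators; see \cite{GKS} and \cite[Section 1.3]{CaSt}.
\item Matrices supported on a few columns give lower bounds for minimax risks in \cite{RT} and for Gelfand numbers in \cite{Pr}. Volume comparison is used for lower bounds in unitarily invariant norms in \cite{MW}.
\item For symmetric sequence spaces, an upper entropy estimate in $\ell_\infty^N$ due to Edmunds and Netrusov is used to control the volume of the unit ball in \cite[Section 2]{PSV}. Our lower bound uses Theorem \ref{thm:net} in a similar way.
\end{itemize}

What we add is the weighted net of contractions and the reduction of the whole theorem to it.

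Section \ref{s:2} collects the elementary facts we need. In Section \ref{s:3} we deduce Theorem \ref{thm:main} from Theorem \ref{thm:net}. The latter is proved in Section \ref{s:4}, which depends on Section \ref{s:2} only.

\section{Notation and Preliminaries}\label{s:2}

Throughout, $1/\infty=0$. We write $\|\cdot\|_{op}$ for the operator norm of a rectangular matrix acting between Euclidean spaces, and we put
\[
K_k=\big\{U\in\R^{N\times k}\,:\,\|U\|_{op}\le1\big\},\qquad 1\le k\le N.
\]

\subsection{Singular values}

If $A\in B_p^N$ and $p<\infty$, then $j\,\sigma_j(A)^p\le1$. Hence, for every $0<p\le\infty$,
\begin{equation}\label{eq:decay}
\sigma_j(A)\le j^{-1/p},\qquad A\in B_p^N,\quad 1\le j\le N.
\end{equation}
The usual comparison of $\ell_p^N$-norms, applied to the singular values, gives
\begin{equation}\label{eq:inclusion}
B_p^N\subseteq\max\big\{1,N^{1/q-1/p}\big\}\,B_q^N.
\end{equation}
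We also use the standard formula $\sigma_j(A)=\min\{\|A-R\|_{op}:\rank R<j\}$. Since $A-R=(A-Z)-(R-Z)$, it implies
\begin{equation}\label{eq:shift}
\sigma_{j+k}(A-Z)\le\sigma_j(A)\qquad\text{if }\rank Z\le k\text{ and }j+k\le N.
\end{equation}

\subsection{Covering numbers and volume}

For subsets $K,L$ of a finite-dimensional real vector space, let $M(K,L)$ be the least number of translates of $L$ that cover $K$. This number does not change when both sets are dilated by the same positive factor. It does not increase when the same linear map is applied to both. Covering in two stages shows that
\begin{equation}\label{eq:mult}
M(K,L)\le M(K,L')\,M(L',L).
\end{equation}
If $K$ and $L$ are compact, then $\vol(K)\le M(K,L)\vol(L)$. The following familiar lemma goes in the opposite direction.

\begin{lemma}\label{lem:volume}
Let $K$ be the closed unit ball of a norm on a real space of dimension $d$, and let $T$ be an invertible linear map of this space with $T(K)\subseteq K$. Then there is a set $\mathcal M\subseteq K$ such that
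\[
K\subseteq\mathcal M+T(K)\qquad\text{and}\qquad|\mathcal M|\le\frac{3^d}{|\det T|}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal M\subseteq K$ be a finite set with $x-y\notin T(K)$ for all distinct $x,y\in\mathcal M$. The sets $x+\frac12T(K)$, $x\in\mathcal M$, are pairwise disjoint and lie in $\frac32K$. Comparing volumes, we get $|\mathcal M|\,2^{-d}|\det T|\le(3/2)^d$. If $\mathcal M$ is such a set of largest cardinality, then no point of $K$ can be added to it, so $K\subseteq\mathcal M+T(K)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{s:3}

We abbreviate $e_n=e_n(\Sc_p^N\hr\Sc_q^N)$ and put $\gamma_p=6+3/p$. Since $54\le2^6$ and $\eu^2\le2^3$, we have $9\eu^{2/p}\le2^{\gamma_p}/6$. Thus Theorem \ref{thm:net} gives, for $p\le q$ and $1\le k\le N$,
\begin{equation}\label{eq:net}
M\big(B_p^N,\,3^{1+1/q}k^{1/q-1/p}B_q^N\big)\le\big(2^{\gamma_p}/6\big)^{kN}\le2^{\gamma_pkN-1}.
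\end{equation}

\subsection{Lower bound in all cases}

Let $0<p,q\le\infty$ and $1\le k\le N$, and suppose that $M(B_p^N,\varepsilon B_q^N)\le2^{n-1}$. We apply \eqref{eq:net} with the pair $(q,\infty)$ in place of $(p,q)$. Together with \eqref{eq:mult}, this gives
\[
M\big(B_p^N,\,3\varepsilon k^{-1/q}B_\infty^N\big)\le2^{n+\gamma_qkN}.
\]
Let $P:\R^{N\times N}\to\R^{N\times k}$ be the map that keeps the first $k$ columns. Then $P(B_\infty^N)\subseteq K_k$. Also $P(B_p^N)\supseteq k^{-1/p}K_k$, because an element of $K_k$ padded with zero columns has at most $k$ non-zero singular values, each at most $1$. Therefore $k^{-1/p}K_k$ is covered by at most $2^{n+\gamma_qkN}$ translates of $3\varepsilon k^{-1/q}K_k$. Comparing volumes in dimension $kN$, we find $k^{-1/p}\le2^{n/(kN)+\gamma_q}\cdot3\varepsilon k^{-1/q}$. Hence
\begin{equation}\label{eq:lower}
e_n\ge\tfrac13\,2^{-\gamma_q}\,2^{-n/(kN)}\,k^{1/q-1/p}\qquad\text{for all }n\in\N\text{ and }1\le k\le N.
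\end{equation}

The choice $k=N$ gives the lower bound in the first and the last case of Theorem \ref{thm:main}. In the other two cases we take $k=\lceil n/N\rceil\le N$, so that $2^{-n/(kN)}\ge1/2$. The bounds follow because $k=1$ if $n\le N$, while $k\le2n/N$ if $n\ge N$.

\subsection{Upper bound in the case $n\ge\gamma_pN^2$}

Here $p$ and $q$ are arbitrary. Put $\delta=2^{\gamma_p-n/N^2}\le1$. Lemma \ref{lem:volume} with $T=\delta\id$ gives $M(B_\infty^N,\delta B_\infty^N)\le(3/\delta)^{N^2}$. By \eqref{eq:mult}, and by \eqref{eq:net} for the pair $(p,\infty)$ and $k=N$,
\[
M\big(B_p^N,\,3\delta N^{-1/p}B_\infty^N\big)\le\Big(\frac{2^{\gamma_p}}{6}\cdot\frac3\delta\Big)^{N^2}=2^{n-N^2}\le2^{n-1}.
\]
Since $B_\infty^N\subseteq N^{1/q}B_q^N$, we conclude that $e_n\le3\cdot2^{\gamma_p}\,2^{-n/N^2}N^{1/q-1/p}$.

\subsection{Upper bound in the case $n<\gamma_pN^2$}

In this range,
\begin{equation}\label{eq:flat}
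N^{1/q-1/p}\le2^{\gamma_p}\,2^{-n/N^2}N^{1/q-1/p}.
\end{equation}
If $q\le p$, then $e_n\le N^{1/q-1/p}$ by \eqref{eq:inclusion}, and \eqref{eq:flat} finishes the proof.

Now let $p\le q$. Then \eqref{eq:inclusion} gives $e_n\le1$, which is the required bound for $n\le N$. We claim that also
\begin{equation}\label{eq:middle}
e_n\le3^{1+1/q}\Big(\frac{2\gamma_pN}{n}\Big)^{1/p-1/q}.
\end{equation}
If $n<\gamma_pN$, the right-hand side is larger than $1$. Otherwise $k=\lfloor n/(\gamma_pN)\rfloor$ satisfies $1\le k\le N$, $\gamma_pkN\le n$ and $k\ge n/(2\gamma_pN)$, and \eqref{eq:middle} follows from \eqref{eq:net}.

Inequality \eqref{eq:middle} is the required bound for $N\le n\le N^2$. For $N^2\le n<\gamma_pN^2$, we combine it with $(N/n)^{1/p-1/q}\le N^{1/q-1/p}$ and \eqref{eq:flat}. This completes the proof of Theorem \ref{thm:main}. \qed

\section{Construction of Nets}\label{s:4}

\begin{proof}[Proof of Theorem \ref{thm:net}]
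We first construct the net, and then estimate the error in the operator norm and in $\Sc_q^N$.

\vskip 1mm
\noindent\textbf{Step 1:} Let $D=\diag(1,2^{-1/p},\dots,k^{-1/p})\in\R^{k\times k}$, and define a linear map $T$ on $\R^{N\times k}$ by
\[
T(W)=k^{-1/p}\,WD^{-1}.
\]
The matrix $k^{-1/p}D^{-1}$ is diagonal with entries $(j/k)^{1/p}\le1$, so $T(K_k)\subseteq K_k$. As $T$ multiplies each of the $N$ entries of the $j$-th column by $(j/k)^{1/p}$,
\[
\det T=\Big(\frac{k!}{k^k}\Big)^{N/p}\ge\eu^{-kN/p}.
\]
Lemma \ref{lem:volume} provides a set $\mathcal M\subseteq K_k$ with $|\mathcal M|\le(3\eu^{1/p})^{kN}$ such that for every $U\in K_k$ there is $\widetilde U\in\mathcal M$ with $U-\widetilde U\in T(K_k)$, that is,
\begin{equation}\label{eq:weighted}
\|(U-\widetilde U)D\|_{op}\le k^{-1/p}.
\end{equation}
Our net is
\[
\mathcal N=\big\{\widetilde UD\widetilde V^T\,:\,\widetilde U,\widetilde V\in\mathcal M\big\}.
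\]
It has at most $(9\eu^{2/p})^{kN}$ elements, all of rank at most $k$.

\vskip 1mm
\noindent\textbf{Step 2:} Let $A\in B_p^N$ have the singular value decomposition $A=\sum_{j=1}^N\sigma_ju_jv_j^T$. Let $U$ and $V$ be the $N\times k$ matrices whose $j$-th columns are $j^{1/p}\sigma_ju_j$ and $v_j$, respectively. In each of them the columns are orthogonal and, by \eqref{eq:decay}, have length at most $1$. Thus $U,V\in K_k$. Moreover, $UDV^T=\sum_{j\le k}\sigma_ju_jv_j^T$, so $\|A-UDV^T\|_{op}\le k^{-1/p}$, again by \eqref{eq:decay}.

Choose $\widetilde U,\widetilde V\in\mathcal M$ for $U,V$ as in \eqref{eq:weighted}, and put $Z=\widetilde UD\widetilde V^T\in\mathcal N$. Then
\[
A-Z=\big(A-UDV^T\big)+(U-\widetilde U)D\,V^T+\widetilde U\big((V-\widetilde V)D\big)^T.
\]
Since $V$ and $\widetilde U$ are contractions, each of the three terms has operator norm at most $k^{-1/p}$. Hence
\begin{equation}\label{eq:op}
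\|A-Z\|_{op}\le3k^{-1/p},
\end{equation}
which proves the theorem for $q=\infty$.

\vskip 1mm
\noindent\textbf{Step 3:} Let $p\le q<\infty$. We bound the singular values of $A-Z$ with index at most $2k$ by \eqref{eq:op}, and the remaining ones, if any, by \eqref{eq:shift}. For $j>k$, \eqref{eq:decay} gives $\sigma_j^q=\sigma_j^{q-p}\sigma_j^p\le k^{1-q/p}\sigma_j^p$. Consequently,
\[
\|A-Z\|_q^q\le2k\big(3k^{-1/p}\big)^q+\sum_{j>k}\sigma_j^q\le(2\cdot3^q+1)\,k^{1-q/p}\le3^{q+1}k^{1-q/p}.
\]
Taking the $q$-th root completes the proof.
\end{proof}

\begin{remark}
The volume ratios that \cite{HPV} takes from \cite{SR} are a by-product. Theorem \ref{thm:net} with $k=N$ and $q=\infty$, together with $N^{-1/p}B_\infty^N\subseteq B_p^N$, shows that for all $0<p\le\infty$,
\[
N^{-1/p}\le\bigg(\frac{\vol(B_p^N)}{\vol(B_\infty^N)}\bigg)^{1/N^2}\le27\,\eu^{2/p}\,N^{-1/p}.
\]
\end{remark}

\end{document}
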